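# Perfect matchings and the weak polynomial identities of $M_{1,1}(E)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of a theorem of Di Vincenzo and La Scala: over an infinite field of characteristic different from 2, the weak polynomial identities of $M_{1,1}(E)$ follow from $[x_1,x_2,x_3]$ and $[x_2,x_1][x_3,x_1][x_4,x_1]$. The proof rests on one linear map, a sum over perfect matchings, which inverts the evaluation of proper polynomials at generic odd matrices. The same map gives a basis of the proper polynomials modulo weak identities, from which the dimensions of the multihomogeneous components and the Hilbert series are read off. We also recover the basis of normal arrays. Neither tableaux nor invariant theory are used.

## 1 Introduction

The superalgebra $M_{1,1}(E)$, where $E$ is the Grassmann algebra, is one of the smallest verbally prime algebras in the theory of Kemer [14]. Its weak polynomial identities, in the sense of Razmyslov [15], are the polynomials that vanish on its matrices of supertrace zero. A survey of weak identities is given by Drensky [12].

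In characteristic zero, Di Vincenzo [7] determined the $\mathbb{Z}_2$-graded identities of $M_{1,1}(E)$, and Di Vincenzo and La Scala [8] determined the weak ones. Still in characteristic zero, Dotsenko and Lopatin [10] have recently classified the $GL$-stable ideals modulo $[x_1,x_2,x_3]$ by means of representation theory.

For infinite fields of characteristic different from 2, the graded identities were found by Azevedo and Koshlukov [1]. Over the same fields, Di Vincenzo and La Scala [9] proved that the ideal $I_w$ of weak identities is generated by $[x_1,x_2,x_3]$ and $[x_2,x_1][x_3,x_1][x_4,x_1]$, and they described the algebra $B(I_w)$ of proper polynomials modulo $I_w$ (see also [12, Theorem 6.10]). Their proof, the only one we know in this generality, compares dimensions. A spanning set is obtained by straightening and is counted by a variant of the Knuth-Robinson-Schensted correspondence. The count is matched with a theorem of De Concini and Procesi [5] on orthogonal invariants, and the other multidegrees are then reduced to the multilinear one. The Hilbert series comes from a Schur function identity of Carini and Drensky [3].

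In this paper we prove the generation theorem without any of these steps. Let $I$ be the ideal of consequences of the two identities. We write down a linear map $\tau$ on the free algebra which sends each proper polynomial to its class modulo $I$. We then check that $\tau$ kills the ideal generated by the polynomials $x_ix_jx_k+x_kx_jx_i$. This ideal consists of the relations among generic odd matrices, so it contains $I_w$, and the theorem follows. The Hilbert series is then a count of pairs of sets.

The ingredients have a history. The formula for $\tau$ is the pairing formula of Wick [16], and Lemma 4.3 is a super version of the rule for the trace of a product of Dirac matrices [2]. Lemma 4.1 is the odd part of the description of the graded identities in [1, 7]. Relation (2) and the evaluation at odd matrices already occur in [9]. What we add is the use of $\tau$ as an inverse of this evaluation, through Lemma 3.2. All the facts we need are proved below. Section 5 serves only to recover the particular basis given in [9], and is not used for the generation theorem, the dimensions or the Hilbert series.

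## 2 Basics

Throughout, $F$ is an infinite field of characteristic different from 2, and $F\langle X\rangle$ is the free associative algebra with 1 on $X=\{x_1,x_2,\dots\}$. Let $E=E_0\oplus E_1$ be the Grassmann algebra with 1 on the generators $u_1,v_1,u_2,v_2,\dots$. The elements of supertrace zero in $M_{1,1}(E)$ form the space

$$W=\left\{\begin{pmatrix}a&b\\c&a\end{pmatrix}\ \middle|\ a\in E_0,\ b,c\in E_1\right\},$$

and $I_w$ is the ideal of the polynomials which vanish under all substitutions from $W$.

Let $\Omega$ be the span of $X\cup\{1\}$. An *$\Omega$-ideal* is an ideal of $F\langle X\rangle$ that is closed under substitutions of elements of $\Omega$ for the variables. Since $W$ is a subspace containing the identity matrix, $I_w$ is an $\Omega$-ideal. As $F$ is infinite, a polynomial in scalar parameters that takes all its values in a subspace has all its coefficients in that subspace. In particular, $\Omega$-ideals are multihomogeneous.

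The algebra $B$ of *proper polynomials* is generated by 1 and the left-normed commutators of two or more variables. For an $\Omega$-ideal $K$ we put $B(K)=B/(B\cap K)$. We write $B^{(n_i)}(K)$ for its component of multidegree $(n_i)=(n_1,\dots,n_k)$, and $B_k(K)$ for the sum of the components that involve only $x_1,\dots,x_k$.

The following reduction to proper polynomials is standard (compare [11]).

**Lemma 2.1** *Let $K\subset I_w$ be an $\Omega$-ideal containing $[x_1,x_2,x_3]$. If $B\cap I_w\subset K$, then $K=I_w$.*

*Proof:* Commutators are central modulo $K$. Hence any $f\in I_w$ is congruent modulo $K$ to a finite sum $\sum_\alpha x_1^{\alpha_1}\cdots x_k^{\alpha_k}f_\alpha$ with $f_\alpha\in B$, and this sum lies in $I_w$. Substitute $x_i+t_i$ for $x_i$, with $t_i\in F$. The $f_\alpha$ do not change. If $\alpha$ has maximal total degree in the sum, the coefficient of $t_1^{\alpha_1}\cdots t_k^{\alpha_k}$ is $f_\alpha$, so $f_\alpha\in B\cap I_w\subset K$. Deleting this term and repeating, we get $f\in K$. ∎

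## 3 Identities and matchings

Let $I$ be the $\Omega$-ideal generated by

$$c_3=[x_1,x_2,x_3]\qquad\text{and}\qquad p=[x_2,x_1][x_3,x_1][x_4,x_1].$$

**Proposition 3.1** *We have $I\subset I_w$.*

*Proof:* If $w_i\in W$ has off-diagonal entries $b_i,b_i'$, then

$$[w_i,w_j]=(b_ib_j'+b_i'b_j)\begin{pmatrix}1&0\\0&1\end{pmatrix}. \tag{1}$$

This matrix is central, so $c_3\in I_w$. Every term in the expansion of $p(w_1,\dots,w_4)$ contains one of the odd elements $b_1,b_1'$ twice, so $p\in I_w$. ∎

Put $A=B(I)$. This is a commutative algebra, generated by the elements $y_{ij}=[x_i,x_j]+I$, and $y_{ji}=-y_{ij}$. Taking the coefficient of $t_1t_2t_3$ in $p(t_1x_{b_1}+t_2x_{b_2}+t_3x_{b_3},x_{a_1},x_{a_2},x_{a_3})$, we obtain

$$\sum_{\sigma\in\mathbb{S}_3}y_{a_1b_{\sigma(1)}}\,y_{a_2b_{\sigma(2)}}\,y_{a_3b_{\sigma(3)}}=0 \tag{2}$$

for all indices $a_r,b_r$, distinct or not.

Define a linear map $\tau:F\langle X\rangle\to A$ by

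$$\tau(x_{i_1}\cdots x_{i_n})=\sum_M\ \prod_{\{r<s\}\in M}\tfrac12\,y_{i_ri_s},$$

where $M$ runs over the *perfect matchings* of the positions $1,\dots,n$, that is, their partitions into pairs. Thus $\tau(1)=1$, and $\tau$ vanishes on words of odd length. For instance,

$$\tau(x_1x_2x_3x_4)=\tfrac14(y_{12}y_{34}+y_{13}y_{24}+y_{14}y_{23}).$$

Let $J$ be the ordinary two-sided ideal generated by all the polynomials $x_ix_jx_k+x_kx_jx_i$.

**Lemma 3.2** *The map $\tau$ has the following properties:*

*i) $\tau(f)=f+I$ for all $f\in B$;*

*ii) $\tau(J)=0$.*

*Proof:* Let $g,h$ be words. When letters of a word are moved, we let each of them keep its partner. This identifies the matchings of the old word with those of the new one.

(i) Compare $gx_ix_jh$ with $gx_jx_ih$. A matching that does not pair the two displayed letters contributes equally to both. The other matchings contribute $\frac12y_{ij}\tau(gh)$ to the first word and $\frac12y_{ji}\tau(gh)$ to the second. Hence

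$$\tau(g[x_i,x_j]h)=y_{ij}\,\tau(gh).$$

So $\tau$ sends a product of commutators of length 2 to its class in $A$. The formula also gives $\tau(g[x_i,x_j,x_k]h)=0$. Therefore $\tau$ kills any product containing a longer commutator, and such a product lies in $I$.

(ii) Compare $gx_ix_jx_kh$ with $gx_kx_jx_ih$. Suppose a matching pairs two of the three displayed letters with each other. In passing from one word to the other, the order of this pair is reversed and the order of every other pair is kept. So the two contributions cancel.

Each remaining matching joins the displayed letters to three positions in $g$ or $h$. Fix these three positions, and fix the matching of the other positions of $g$ and $h$. There are six ways to complete the matching. In either word, their total contribution is a multiple of the left side of (2), where $a_1,a_2,a_3$ are $i,j,k$ and $b_1,b_2,b_3$ are the indices at the three fixed positions. Indeed, writing the factors in this form introduces one minus sign for each of the three positions that lies in $g$, and this sign is common to the six terms. So these contributions vanish. ∎

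## 4 From proper polynomials to odd matrices

Let $\varphi:F\langle X\rangle\to M_{1,1}(E)$ be the homomorphism given by

$$\varphi(x_i)=z_i=\begin{pmatrix}0&u_i\\v_i&0\end{pmatrix}\in W.$$

For finite sets of indices $P=\{i_1<i_2<\cdots\}$ and $Q=\{j_1<j_2<\cdots\}$ with $|P|-|Q|\in\{0,1\}$, put

$$x_{P,Q}=x_{i_1}x_{j_1}x_{i_2}x_{j_2}\cdots,\qquad \xi_{P,Q}=u_{i_1}v_{j_1}u_{i_2}v_{j_2}\cdots.$$

Up to sign, the $\xi_{P,Q}$ are distinct elements of the monomial basis of $E$.

**Lemma 4.1** *The words $x_{P,Q}$ span $F\langle X\rangle$ modulo $J$, and $\ker\varphi=J$.*

*Proof:* Modulo $J$, exchanging the letters in positions $r$ and $r+2$ changes the sign of a word. Thus we may sort the letters in the odd positions and those in the even positions, and a word with a repetition in either group lies in $J$, as $2\ne0$ in $F$. This proves the first claim.

The nonzero entries of $z_iz_jz_k$ are among $u_iv_ju_k$ and $v_iu_jv_k$, which change sign when $i$ and $k$ are exchanged. Hence $\varphi(J)=0$. The first row of $\varphi(x_{P,Q})$ consists of $\xi_{P,Q}$ and $0$, in some order. So the matrices $\varphi(x_{P,Q})$ are linearly independent, and $\ker\varphi=J$. ∎

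By (1) and Proposition 3.1, $\varphi$ maps $B$ to scalar matrices and kills $I$. It therefore induces a homomorphism $\psi:A\to E_0$, with $\psi(y_{ij})=u_iv_j+v_iu_j$.

**Proposition 4.2** *The map $\psi$ is injective, and $I=I_w$.*

*Proof:* Let $f\in B$ and $\varphi(f)=0$. Then $f\in J$ by Lemma 4.1, so $f+I=\tau(f)=0$ by Lemma 3.2. Thus $\psi$ is injective. Since $I_w\subset\ker\varphi$, we also get $B\cap I_w\subset I$, and Lemma 2.1 applies. ∎

This proves the generation theorem. To describe $A$, we identify $\tau$ with half the ordinary trace $\operatorname{tr}$, the sum of the diagonal entries.

**Lemma 4.3** *For all $f\in F\langle X\rangle$ we have $\psi(\tau(f))=\frac12\operatorname{tr}\varphi(f)$.*

*Proof:* Both sides equal 1 on the empty word and 0 on words of odd length. Let $n>0$ be even, and put $Z=z_{i_2}\cdots z_{i_n}$. The matrices $z_{i_1}$ and $Z$ have odd entries, so $\operatorname{tr}(Zz_{i_1})=-\operatorname{tr}(z_{i_1}Z)$. By the Leibniz rule and (1),

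$$\operatorname{tr}(z_{i_1}Z)=\tfrac12\operatorname{tr}[z_{i_1},Z]=\sum_{s=2}^n\tfrac12\,\psi(y_{i_1i_s})\operatorname{tr}(z_{i_2}\cdots\widehat{z_{i_s}}\cdots z_{i_n}),$$

where the hat marks an omitted factor. Grouping the matchings by the partner $s$ of position 1 gives the same recursion for $\psi\tau$. ∎

Order the sets of each size lexicographically. Call a pair $(P,Q)$ with $|P|=|Q|=m$ *admissible* if either $P<Q$, or $P=Q$ and $m$ is even.

**Proposition 4.4** *The elements $\tau(x_{P,Q})$, with $(P,Q)$ admissible, form a basis of $A$.*

*Proof:* The map $\tau$ is onto, and it kills $J$ and the words of odd length. By Lemma 4.1, the elements $\tau(x_{P,Q})$ with $|P|=|Q|$ span $A$. If $|P|=|Q|=m$, then Lemma 4.3 and $v_iu_j=-u_jv_i$ give

$$\psi(\tau(x_{P,Q}))=\tfrac12\big(\xi_{P,Q}+(-1)^m\xi_{Q,P}\big).$$

For admissible pairs, these elements of $E$ are nonzero and involve disjoint sets of monomials. For any other pair, the element is zero or agrees up to sign with that of the admissible pair $(Q,P)$. The claim follows because $\psi$ is injective. ∎

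The element $\tau(x_{P,Q})$ is multihomogeneous, and its degree in $x_i$ is the number of sets among $P,Q$ that contain $i$. In particular, for $m\ge1$ the multilinear component of degree $2m$ has dimension

$$\dim_F B^{(1,\dots,1)}(I)=\tfrac12\binom{2m}{m}=\binom{2m-1}{m}. \tag{3}$$

## 5 Normal arrays

We recall the terminology of [9]. A *c-array* $S$ is a list of columns $(a_1,b_1),\dots,(a_m,b_m)$ of positive integers, in weakly increasing lexicographic order, with $a_r>b_r$ for all $r$. We identify it with the multiset of its columns. Its *content* $(n_i)$ is the multidegree of

$$f_S=[x_{a_1},x_{b_1}]\cdots[x_{a_m},x_{b_m}],$$

and we put $y_S=f_S+I$. The array is *normal* if all $n_i\le2$ and there are no $r<s<t$ with $b_r\le b_s\le b_t$. The second condition says that $S$ has no *chain*, by which we mean three columns that can be listed with both coordinates weakly increasing. Let $N^{(n_i)}$ be the set of normal c-arrays of content $(n_i)$.

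The first lemma is Theorem 3.3 of [9]. We prove it with a weight that singles out the diagonal term of (2), as is usual for minors of a symmetric matrix (compare [4]).

**Lemma 5.1** *The elements $y_S$, $S\in N^{(n_i)}$, span $B^{(n_i)}(I)$.*

*Proof:* If some $n_i>2$, the component is zero by Proposition 4.4. So assume that all $n_i\le2$. The $y_S$ for all c-arrays of content $(n_i)$ span the component. Give a product $\prod y_{a_rb_r}$ the weight $\sum a_rb_r$. This is unaffected by reordering the factors or by exchanging the two indices of a factor.

Suppose that $S$ has a chain, renumbered so that $a_1\le a_2\le a_3$ and $b_1\le b_2\le b_3$. Multiply (2) by the other factors of $y_S$. By the rearrangement inequality, the term of $\sigma$ has smaller weight than $y_S$ unless the pairs $(a_r,b_{\sigma(r)})$ are a reordering of the pairs $(a_r,b_r)$. In that case the term equals $y_S$. These exceptional $\sigma$ form the set $G_bG_a$, where $G_a,G_b\subset\mathbb{S}_3$ are the stabilizers of $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$. Both groups have order at most 2, so $|G_bG_a|$ is 1, 2 or 4, which is nonzero in $F$. Thus $y_S$ is a linear combination of products of the same content and smaller weight, and we conclude by induction. ∎

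The next bound, with its proof by symmetric lattice paths, is known from the enumeration of involutions that avoid the pattern 123 [6, 13].

**Lemma 5.2** *For $m\ge1$ there are at most $\binom{2m-1}{m}$ normal c-arrays with entries $1,\dots,2m$, each occurring once.*

*Proof:* Put $n=2m$. Such an array is determined by the fixed-point-free involution $\pi$ that exchanges the two entries of each column. The permutation $\pi$ has no increasing subsequence of length 3, since along one both $\max(i,\pi(i))$ and $\min(i,\pi(i))$ would increase and give a chain. Hence the values of $\pi$ that are not left-to-right minima appear in decreasing order. So $\pi$ is determined by the positions and values of its left-to-right minima.

In an $n\times n$ board with matrix coordinates, let $D$ be the set of cells $(i,j)$ for which there is no $i'\le i$ with $\pi(i')\le j$. This is a Young diagram whose $i$-th row has length $\min(\pi(1),\dots,\pi(i))-1\le n-i$. Therefore $D$ determines $\pi$. Trace the border of $D$ from the lower left to the upper right corner of the board, by unit steps up and to the right. By the bound on the rows, no initial segment of this path has more right steps than up steps.

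Since $\pi=\pi^{-1}$, the path is symmetric about the main diagonal, and so it is determined by its first $n$ steps. The $n$-th step goes right. Otherwise the next step would go right, and some diagonal cell $(d,d)$ would be minimal among the cells outside $D$, which forces $\pi(d)=d$. Hence $\pi$ is determined by a ballot sequence of length $2m-1$. By the reflection principle there are $\binom{2m-1}{m}$ such sequences. ∎

**Proposition 5.3** *The elements $y_S$, $S\in N^{(n_i)}$, form a basis of $B^{(n_i)}(I)$.*

*Proof:* In the multilinear case this follows from Lemmas 5.1 and 5.2 and from (3). In general, it remains to prove linear independence when all $n_i\le2$ and $\sum n_i=2m>0$. We linearize, as in [9, Lemma 6.4].

Let $\rho:\{1,\dots,2m\}\to\{1,\dots,k\}$ be the weakly increasing map that takes the value $i$ exactly $n_i$ times. The permutations that preserve its fibres form a 2-group $G$. In a relation $\sum_S\alpha_Sf_S\in I$, substitute $\sum_{\rho(j)=i}x_j$ for $x_i$ and take the multilinear component. Modulo $I$, the polynomial $f_S$ becomes $\sum_{\gamma\in G}y_{\gamma T}$, where $T$ is any multilinear c-array with $\rho(T)=S$.

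Every $\gamma T$ is normal, because $\rho$ sends chains to chains. It occurs in the sum with multiplicity a power of 2, namely the order of its stabilizer in $G$. Finally, it determines $S=\rho(\gamma T)$. The multilinear case now gives $\alpha_S=0$ for all $S$. ∎

## 6 Main results

We can now state Theorems 7.2 and 7.1 of [9], in that order. The first uses only Sections 2–4.

**Theorem 6.1** *Over an infinite field of characteristic different from 2, the weak polynomial identities of $M_{1,1}(E)$ form the $\Omega$-ideal generated by*

$$[x_1,x_2,x_3]\qquad\text{and}\qquad[x_2,x_1][x_3,x_1][x_4,x_1].$$

*Writing $e_m$ for the elementary symmetric polynomial of degree $m$, the algebra $B_k(I_w)$ has Hilbert series*

$$H(B_k(I_w),t_1,\dots,t_k)=\frac12\sum_{m=0}^k\left[e_m(t_1,\dots,t_k)^2+(-1)^me_m(t_1^2,\dots,t_k^2)\right].$$

*Proof:* The first assertion is Proposition 4.2, and it gives $B(I_w)=A$. For the second, we count the basis of Proposition 4.4, with $P,Q$ running over the $m$-subsets of $\{1,\dots,k\}$. The pairs with $P<Q$ contribute

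$$\tfrac12\left[e_m(t_1,\dots,t_k)^2-e_m(t_1^2,\dots,t_k^2)\right].$$

The pairs with $P=Q$ contribute $e_m(t_1^2,\dots,t_k^2)$ if $m$ is even, and nothing if $m$ is odd. Summing over $m$ gives the formula. ∎

**Theorem 6.2** *Suppose that $l$ entries of the multidegree $(n_i)$ equal 1 and $q$ entries equal 2. Then $B^{(n_i)}(I_w)=0$ precisely in the following cases:*

*i) $\sum n_i$ is odd;*

*ii) some $n_i>2$;*

*iii) $l=0$ and $q$ is odd.*

*In all other cases $l=2s$ is even, and the component has dimension $\binom{2s-1}{s}$, read as 1 for $s=0$. The classes of the polynomials $f_S$, $S\in N^{(n_i)}$, form a basis of it.*

*Proof:* We count the admissible pairs of multidegree $(n_i)$. There are none in cases (i) and (ii). Outside these cases $l=2s$, the intersection $P\cap Q$ is the set of the $q$ indices with $n_i=2$, and the $2s$ indices with $n_i=1$ are divided equally between $P$ and $Q$. For $s>0$ this gives $\frac12\binom{2s}{s}=\binom{2s-1}{s}$ admissible pairs. For $s=0$ the only candidate has $P=Q$ of size $q$, and it is admissible exactly when $q$ is even. The last assertion is Proposition 5.3, since $I=I_w$. ∎
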